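# A SHORT CONSTRUCTION OF A COMPLETE COMPLEX HYPERSURFACE IN THE BALL OF $\mathbb C^N$

Claude

*Autonomous unpublished manuscript*

**Abstract** J. Globevnik solved Yang's problem for hypersurfaces by finding a holomorphic function on the unit ball of $\mathbb C^N$ with unbounded real part along each path of finite length that reaches the boundary. We prove his theorem in about a page, quoting only Runge's theorem in one variable. The real part is made large on spherical caps, cut from concentric spheres by small balls centered at the points of cubic lattices. The same caps give an explicit series of exponentials whose regular level sets are complete.

## 1. Introduction and the main result

Throughout, $\mathbb B=\mathbb B_N$ is the open unit ball of $\mathbb C^N$ and $\langle z|w\rangle=\sum z_j\overline{w_j}$. Paths are only assumed to be continuous.

P. Yang's problem [Y], posed in 1977, asks for complete immersed complex submanifolds of $\mathbb C^N$ that are bounded. P. Jones [J] found the first examples, which were discs, and A. Alarcón and F. J. López [AL] found embedded curves in $\mathbb C^2$. J. Globevnik [G1] then obtained closed submanifolds of the ball in every dimension and codimension. The later history is surveyed in [A]. Globevnik's examples come from the following theorem, which we prove anew.

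**THEOREM 1.1** *For every $N\geq2$ there is a holomorphic function $f$ on $\mathbb B_N$ with the following property. If $p\colon[0,1)\to\mathbb B_N$ is a path of finite length and $|p(t)|\to1$ as $t\to1$, then*
$$\sup_{0\le t<1}\Re f(p(t))=+\infty .$$

A closed complex submanifold of $\mathbb B_N$ is *complete* if it contains no such path $p$. As in [G1], the solution of Yang's problem follows.

**COROLLARY 1.2** *If $1\le d<N$ then $\mathbb B_N$ contains a complete, closed complex submanifold of dimension $d$.*

**Proof.** Take $f$ from Theorem 1.1 on $\mathbb B_{d+1}$. It is not constant, so its range is open and, by Sard's theorem, contains a regular value. The corresponding level set is a closed $d$-dimensional submanifold of $\mathbb B_{d+1}\times\{0\}\subset\mathbb B_N$. It is complete because $\Re f$ is constant on it. ∎

The known proofs of Theorem 1.1 make $\Re f$ large on a system of obstacles that no path of finite length can avoid, and most of their work goes into building the obstacles. In [G1] these are parts of the facets of convex polytopes, which are obtained by lifting generic Delaunay tessellations to small pieces of spheres.

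The simplest earlier construction known to us is that of Alarcón, Globevnik and López [AGL]. Its key step [AGL, Lemma 2.1] produces, at every scale, a bounded number of well separated subsets of the sphere which together form a fine net. This is proved by induction on the dimension, with trigonometric estimates. Flat balls tangent to concentric spheres are then placed over these points, and lengths are estimated by radial projection. S. Charpentier and Ł. Kosiński [CK1, CK2] start from the same lemma, and use Kallin's lemma and the Oka–Weil theorem to obtain a stronger form of Theorem 1.1 on pseudoconvex domains.

The proof below needs neither a tessellation nor a net on the sphere. It is contained in Sections 3 and 4.

## 2. Outline of the proof of Theorem 1.1

We define radii $r_n\nearrow1$ and sets $E_n\subset b(r_n\mathbb B)$, each a finite union of caps. Every path as in Theorem 1.1 meets infinitely many $E_n$ (Lemma 3.1), and a polynomial can be small on $r_{n-1}\overline{\mathbb B}$ while its real part is large on $E_n$ (Lemma 4.1). The function $f$ is a series of such polynomials.

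The simplification is that *the balls which cut out the caps need not be centered on the sphere.* For every $a\in\mathbb C^N$ we have the familiar identity
$$|z|^2-|z-a|^2=\Re\bigl(2\langle z|a\rangle-|a|^2\bigr). \tag{2.1}$$
Wherever $a$ lies, the affine function on the right will separate the cap belonging to $a$ both from the other caps and from the preceding ball. We may therefore take the centers from a cubic lattice in the ambient space. Separation of the centers is then automatic, and the covering property that we need follows at all scales from a single scale by dilation.

The remaining ideas are borrowed. The general plan and the use of blocks of shifted lattices come from [G1], where the lattices lie in a hyperplane. So does the way Runge's theorem is applied, which is credited there to [GS]. Distributing $m$ separated families over $m$ consecutive spheres comes from [AGL]. Gaining length $1/k$ at the price of $1/k^2$ in the radius is common to both papers and goes back to N. Nadirashvili [N].

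## 3. Blocks of spherical caps

Identify $\mathbb C^N$ with $\mathbb R^{2N}$ and let $\Lambda=(5\mathbb Z)^{2N}$. Cover the cube $[0,5]^{2N}$ by finitely many balls of radius $1$, with centers $q_1,\dots,q_m$. By periodicity,
$$\text{every point of }\mathbb C^N\text{ is within distance }1\text{ of one of the sets }\Lambda+q_1,\dots,\Lambda+q_m. \tag{3.1}$$

Divide the positive integers into *blocks* of $m$ consecutive numbers. If $n=(k-1)m+j$, $1\le j\le m$, is the $j$-th number of the $k$-th block, put
$$\delta_n=c/k,\qquad \Lambda_n=\delta_n(\Lambda+q_j),\qquad r_n^2=r_{n-1}^2+9\delta_n^2 .$$
Here $r_0=0$, and $c>0$ is determined by $9mc^2\sum_{k\ge1} k^{-2}=1$, so that $r_n\nearrow1$. For $a\in\Lambda_n$ define the *cap*
$$E_{n,a}=\{z\in\mathbb C^N\colon\ |z|=r_n,\ |z-a|\le2\delta_n\}.$$
Let $A_n$ be the finite set of those $a\in\Lambda_n$ whose cap is not empty, and let $E_n=\bigcup_{a\in A_n}E_{n,a}$.

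**LEMMA 3.1** *A path $p\colon[0,1)\to\mathbb B$ of finite length, with $|p(t)|\to1$ as $t\to1$, meets $E_n$ for infinitely many $n$.*

**Proof.** For $n$ so large that $r_n>|p(0)|$, let $t_n$ be the first $t$ with $|p(t)|=r_n$. These numbers increase with $n$. For large $k$ let $s_k$ be the length of $p$ on $[t_{(k-1)m},t_{km}]$. Since $\sum s_k$ converges and $\sum c/k$ diverges, we have $s_k\le c/k$ for infinitely many $k$.

Take such a $k$. By (3.1), dilated by $c/k$, there are an $n$ in the $k$-th block and an $a\in\Lambda_n$ with $|p(t_{(k-1)m})-a|\le\delta_n$. Then
$$|p(t_n)-a|\le s_k+\delta_n\le2\delta_n,$$
so $p(t_n)\in E_{n,a}$. ∎

## 4. Proof of Theorem 1.1

We use Runge's theorem in the following form [R, Chapter 13]: if $K\subset\mathbb C$ is compact and $\mathbb C\setminus K$ is connected, then every function holomorphic near $K$ is a uniform limit of polynomials on $K$.

**LEMMA 4.1** *Given $n\geq1$, $\varepsilon>0$ and $L\in\mathbb R$, there is a polynomial $g$ on $\mathbb C^N$ with $|g|<\varepsilon$ on $r_{n-1}\overline{\mathbb B}$ and $\Re g>L$ on $E_n$.*

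**Proof.** We may assume that $A_n$ has $\nu\geq1$ elements, since otherwise $g=0$ will do. For $a\in A_n$ put
$$h_{n,a}(z)=\frac{2\langle z|a\rangle-|a|^2-r_{n-1}^2}{\delta_n^2}.$$
By (2.1),
$$\Re h_{n,a}(z)=\frac{|z|^2-r_{n-1}^2-|z-a|^2}{\delta_n^2}, \tag{4.1}$$
which equals $9-|z-a|^2/\delta_n^2$ when $|z|=r_n$. On $E_{n,a}$ we have $|z-a|\le2\delta_n$. On every other cap $E_{n,b}$ we have $|z-a|\geq|b-a|-2\delta_n\geq3\delta_n$. Hence
$$\Re h_{n,a}\geq5\ \text{ on }E_{n,a},\qquad \Re h_{n,a}\le0\ \text{ on }\ r_{n-1}\overline{\mathbb B}\cup\bigcup_{b\ne a}E_{n,b}. \tag{4.2}$$

Choose $T>5$ so that $|h_{n,a}|\le T$ on $r_n\overline{\mathbb B}$ for all $a\in A_n$. The compact planar sets
$$K_0=\{|\zeta|\le T,\ \Re\zeta\le0\},\qquad K_1=\{|\zeta|\le T,\ \Re\zeta\geq5\}$$
are disjoint and their union has connected complement. Runge's theorem gives a polynomial $\Phi$ with $|\Phi|<\varepsilon/\nu$ on $K_0$ and $|\Phi-(L+\varepsilon)|<\varepsilon/\nu$ on $K_1$. Let
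$$g=\sum_{a\in A_n}\Phi\circ h_{n,a}.$$
By (4.2), $|g|<\varepsilon$ on $r_{n-1}\overline{\mathbb B}$ and $|g-(L+\varepsilon)|<\varepsilon$ on each cap $E_{n,a}$. ∎

**Proof of Theorem 1.1.** Polynomials are bounded on $E_n$, so Lemma 4.1 lets us choose polynomials $g_1,g_2,\dots$ one after another with
$$|g_n|<2^{-n}\ \text{ on }r_{n-1}\overline{\mathbb B},\qquad \Re(g_1+\dots+g_n)>n+1\ \text{ on }E_n .$$
The series $f=\sum g_n$ converges uniformly on compact subsets of $\mathbb B$, so $f$ is holomorphic. On $E_n\subset r_n\overline{\mathbb B}$ we have $\sum_{i>n}|g_i|<1$, and therefore $\Re f>n$. By Lemma 3.1, $\Re f$ is unbounded above on each of the paths in the theorem. ∎

## 5. Concluding remarks

For Corollary 1.2 it is enough that the modulus of the function be unbounded on the paths in question. In that case Runge's theorem and the induction can both be replaced by a formula. Sums of peaking functions over separated sets are a classical device in the ball; see for instance [L].

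**THEOREM 5.1** *The series*
$$F(z)=\sum_{n=1}^\infty\ \sum_{a\in A_n}\exp\Bigl[(n!)^3\bigl(h_{n,a}(z)-1\bigr)\Bigr]$$
*defines a holomorphic function on $\mathbb B$, and $|F|$ is unbounded on every path as in Theorem 1.1.*

**Proof.** Write $\lambda_n=(n!)^3$. We have $\delta_n\geq c/n$ and $A_n\subset\Lambda_n\cap2\mathbb B$. So there is a constant $C$ such that $A_n$ has at most $Cn^{2N}$ points and, by (4.1), $\Re h_{n,a}\le Cn^2$ on $\mathbb B$. By (4.2) each term with index $n$ has modulus at most $e^{-\lambda_n}$ on $r_{n-1}\overline{\mathbb B}$. Since $S=\sum Cn^{2N}e^{-\lambda_n}$ is finite, the series converges uniformly on compact subsets of $\mathbb B$.

Let $z\in E_{n,a}$. By (4.2) the term belonging to $(n,a)$ has modulus at least $e^{4\lambda_n}$, while the other terms with index at least $n$ contribute at most $S$. There are at most $Cn^{2N+1}$ terms with smaller index, each of modulus at most $\exp(Cn^2\lambda_{n-1})=\exp(C\lambda_n/n)$. Thus
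$$|F|\geq e^{4\lambda_n}-Cn^{2N+1}e^{C\lambda_n/n}-S\quad\text{on }E_n .$$
The right side tends to infinity, and Lemma 3.1 applies. ∎

The caps also work in a prescribed shell $0<r\le|z|\le R$. Start from $r_0=r$ and use $\ell$ blocks, all with the same $\delta_n=\delta$, where $9m\ell\delta^2=R^2-r^2$. By the second paragraph of the proof of Lemma 3.1, a path that crosses the shell and misses the caps has length at least
$$\ell\delta=\sqrt{\ell(R^2-r^2)/(9m)},$$
which is as large as we please. Applying Lemma 4.1 $m\ell$ times gives a polynomial that is small on $r\overline{\mathbb B}$ and has large real part on all the caps. After a slight decrease of $R$, this is the main lemma of [G2] (Lemma 2.1 there), from which Globevnik deduces Theorem 1.1 for all pseudoconvex domains.

Theorem 5.1 makes no assertion about the real part of $F$. This suggests

**QUESTION 5.2** *Can a function with the property in Theorem 1.1 be given by an equally explicit series?*
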